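\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\RSS}{RSS}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}
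\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cV}{\mathcal{V}}

\title{Graphical criteria for finite sample efficiency of adjustment\\ in causal linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a causal linear model, the set $\bO$ of Henckel, Perkovi\'c and Maathuis minimizes the asymptotic variance of the least squares total effect estimator among valid adjustment sets. We prove a non-asymptotic version of this theorem. Suppose that the standardized errors have bounded densities and that adjusting for $\bO$ requires $d$ regressors. Then at every sample size $n\ge\max(16d,48)$, the mean squared error provided by $\bO$ is at most $1+O(d/n)$ times that of any valid adjustment set. The bound is uniform over graphs and edge coefficients, needs only second moments, and is of optimal order. For Gaussian errors we find the exact worst case factor. We also give necessary and sufficient graphical conditions for one valid set to dominate another at a fixed sample size, and for an exactly optimal set to exist. We do so both for Gaussian and for arbitrary errors. These conditions allow joint interventions and unmeasured variables, and can be checked in polynomial time.
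\end{abstract}

\section{Introduction}

A causal graph usually admits many valid adjustment sets for a total effect, and they can differ greatly in precision. Extending criteria of \citet{KM03} and \citet{KC04}, \citet{HPM} gave a sufficient graphical condition for one set to provide a smaller asymptotic variance than another in causal linear models. They derived from it a pruning procedure and their main theorem: a graphically defined set $\bO$ is asymptotically optimal, whatever the edge coefficients and error distributions.

This theorem has been extended in several ways. \citet{RS20} proved it for non-parametric estimators, and \citet{Witte} described $\bO$ by a latent projection. With unmeasured variables an optimal set need not exist. In that setting \citet{SSR} found the best sets among those that are minimal or of minimum size, and \citet{SR22} allowed for measurement costs. \citet{Runge} characterized the existence of an optimal set for an information criterion. \citet{Kim} did so for the non-parametric asymptotic variance under joint interventions, and showed that deciding existence is coNP-complete.

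The variance guarantees in these papers are asymptotic. They do not say how large the sample must be before $\bO$ is a good choice, or whether this depends on the unknown coefficients. Less is known at a fixed sample size. \citet{KuMo} analyse a binary example. \citet{Rutsch} study the set, valid or not, that minimizes the mean squared error in a given Gaussian model. That set depends on the parameters, and their graphical criteria narrow the search for it. We ask what the graph alone guarantees about valid sets at a fixed sample size $n$.

Our main result is a finite sample optimality theorem for $\bO$ (Theorem \ref{thm:O}). If the standardized errors have bounded densities, no valid set improves on $\bO$ by more than a factor $1+O(d/n)$, where $d$ is the number of treatments plus $|\bO|$. Neither the size of the graph nor that of the competing set enters the bound. For Gaussian errors we compute the worst case factor exactly and show that $\bO$ is the unique minimax choice. Without a bound on the densities, any valid set that does not contain $\bO$ can outperform $\bO$ by an arbitrary factor.

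We further determine exactly when one valid set has a mean squared error no larger than that of another in all Gaussian models (Theorem \ref{thm:gauss}) and in all causal linear models (Theorem \ref{thm:all}). This yields a pruning procedure whose output no other set dominates (Theorem \ref{thm:prune}). It also yields necessary and sufficient conditions, decidable in polynomial time, for an optimal set to exist at sample size $n$ (Theorem \ref{thm:exist}). These four results allow unmeasured variables. The proofs are in the Supplement.

\section{Preliminaries}

\noindent\textbf{Causal linear models.}
Let $\cG$ be a directed acyclic graph (DAG) with node set $\bV$. In a \emph{causal linear model} on $\cG$, each $V\in\bV$ is a linear combination of its parents plus an error $\epsilon_v$. The edge coefficients are arbitrary real numbers. The errors are independent and have mean zero, finite variance and a Lebesgue density; ``arbitrary errors'' means that nothing more is assumed. We write $\sigma_{tt.\mathbf{s}}$ for the population residual variance in the linear regression of $T$ on $\bS$, and $\RSS(T\mid\bS)$ for the residual sum of squares in an i.i.d.\ sample of size $n$. As the variables are centred, regressions have no intercept.

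\medskip\noindent\textbf{Valid adjustment sets.}
Fix treatments $\bX=\{X_1,\dots,X_k\}$ and an outcome $Y\in\de(\bX)\setminus\bX$. Every node counts as its own ancestor and descendant. A directed path from $\bX$ to $Y$ is \emph{proper} if only its first node is in $\bX$. The total effect $\tau_i$ is the sum, over such paths starting at $X_i$, of the products of their edge coefficients. Let $\cn$ be the set of nodes outside $\bX$ on proper directed paths from $\bX$ to $Y$, and let
\[
\forb=\de(\cn)\cup\bX,\qquad \bO=\pa(\cn)\setminus\forb .
\]
The \emph{proper back-door graph} $\cH$ is $\cG$ without the edges from $\bX$ into $\cn$. A set $\bZ$ is a \emph{valid adjustment set} if and only if $\bZ\cap\forb=\emptyset$ and $\bX\perp_{\cH}Y\mid\bZ$, where $\perp$ denotes d-separation \citep{vdZ}. From now on, parents, ancestors and directed paths refer to $\cH$ unless stated otherwise.

Let $\bR\subseteq\bV\setminus\forb$ be the set of measured non-forbidden covariates, and let
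\[
\cV_n=\{\bZ\subseteq\bR:\ \bZ\text{ is valid and }|\bZ|\le n-k-2\}.
\]
Larger sets do not have a finite mean squared error even in Gaussian models. We assume throughout that $\cV_n\neq\emptyset$.

\medskip\noindent\textbf{Moral graphs.}
The \emph{family} of a node consists of the node and its parents. For a node set $\bB$, the undirected graph $\cM(\bB)$ has node set $\an(\bB)$, and two nodes are adjacent if both lie in the family of some node of $\an(\bB)$. We put $\cM_{\bZ}=\cM(\bX\cup\{Y\}\cup\bZ)$. A set $\bS$ \emph{separates} $\bT$ from $\bB$ in an undirected graph if every path from $\bT$ to $\bB$ contains a node of $\bS$. Endpoints count, so $\bS$ may overlap $\bB$. It may also contain nodes outside the graph.

\section{Main Results}

\subsection{Total effect estimation in finite samples}

Let $\hat\tau^{\mathbf z}_i$ be the coefficient of $X_i$ in the least squares regression of $Y$ on $\bX$ and $\bZ$, and let
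\[
\MSE_n(\bZ)_i=E[(\hat\tau^{\mathbf z}_i-\tau_i)^2]\in(0,\infty].
\]
Given a class of models, $\bZ_2$ \emph{dominates} $\bZ_1$ if $\MSE_n(\bZ_2)_i\le\MSE_n(\bZ_1)_i$ for every $i$ and every model in the class. A member of $\cV_n$ is \emph{optimal} if it dominates all members of $\cV_n$. The following formula is classical.

\begin{Proposition}\label{prop:mse}
In a Gaussian causal linear model, every $\bZ\in\cV_n$ satisfies
\[
\MSE_n(\bZ)_i=\frac{1}{n-k-|\bZ|-1}\cdot
\frac{\sigma_{yy.\mathbf{xz}}}{\sigma_{x_ix_i.\mathbf{x}_{-i}\mathbf{z}}}.
\]
\end{Proposition}

The second factor is the asymptotic variance. For other errors the formula fails in general, and the regression may be misspecified.

\subsection{Comparing valid adjustment sets}

For valid adjustment sets $\bZ_1$ and $\bZ_2$, consider the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item $\bZ_2$ separates $Y$ from $\bZ_1$ in $\cM_{\bZ_1}$.
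\item $\bZ_1$ separates $\bX$ from $\bZ_2$ in $\cM_{\bZ_2}$.
\end{enumerate}

\begin{Theorem}\label{thm:gauss}
Let $\bZ_1,\bZ_2\in\cV_n$. Taking the supremum over all $i$ and all Gaussian causal linear models on $\cG$,
\[
\sup\frac{\MSE_n(\bZ_2)_i}{\MSE_n(\bZ_1)_i}=
\begin{cases}
\dfrac{n-k-|\bZ_1|-1}{n-k-|\bZ_2|-1}&\text{if (C1) and (C2) hold,}\\[2ex]
\infty&\text{otherwise.}
\end{cases}
\]
Hence $\bZ_2$ dominates $\bZ_1$ for Gaussian errors if and only if (C1) and (C2) hold and $|\bZ_2|\le|\bZ_1|$.
\end{Theorem}

The conditions refine the sufficient criteria of \citet[Theorem 3.4]{HPM} and \citet{SSR}, which are known not to be necessary \citep[Example D]{Runge}. The substance of the theorem is its second case. If either condition fails, no saving in the number of regressors can compensate. By continuity, the supremum is the same over faithful models.

For arbitrary errors, far fewer pairs can be compared.

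\begin{Theorem}\label{thm:all}
Let $\bZ_1,\bZ_2\in\cV_n$ be distinct. Then $\bZ_2$ dominates $\bZ_1$ for arbitrary errors if and only if
\begin{enumerate}
\item[\textup{(C3)}] $\bZ_2\subseteq\bZ_1$, and every directed path from $\an(\bZ_1)$ to $Y$ contains a node of $\bZ_2$.
\end{enumerate}
If (C3) fails, then $\MSE_n(\bZ_2)_i/\MSE_n(\bZ_1)_i$ is unbounded over these models for some $i$.
\end{Theorem}

\begin{Example}\label{ex:one}
Let $\cG$ consist of $X\leftarrow A\to B\to Y\leftarrow P$ and $X\to Y$, with all nodes measured and $n\ge6$. A set of covariates is valid if it contains $A$ or $B$, and $\bO=\{B,P\}$. The set $\{B\}$ dominates $\{A,B\}$ for arbitrary errors. It dominates $\{A\}$ for Gaussian errors, but not for arbitrary errors. Neither of $\{B\}$ and $\bO$ dominates the other, even for Gaussian errors.
\end{Example}

\subsection{Pruning procedure}

Call $\bZ\in\cV_n$ \emph{admissible} if no other member of $\cV_n$ dominates it for Gaussian errors. A \emph{cut for $\bZ$} is a set $\bW\subseteq\bR$ that separates $Y$ from $\bZ$ in $\cM_{\bZ}$. The set $\bZ$ is itself such a cut. Our procedure replaces $\bZ$ by its \emph{closest minimum cut}: among the cuts $\bW$ for $\bZ$ of minimum size, the one that leaves the fewest nodes reachable from $Y$ in $\cM_{\bZ}-\bW$.

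This cut is found by one maximum flow computation, with capacity one on the nodes of $\bR$ and infinite capacity elsewhere \citep{FF}. Such cuts underlie the important separators of \citet{Marx}, and \citet{SR22} use them to construct minimum cost adjustment sets. Unlike the procedure of \citet{HPM}, ours may exchange nodes as well as delete them.

\begin{Theorem}\label{thm:prune}
A set $\bZ\in\cV_n$ is admissible if and only if it is the only cut for $\bZ$ of size at most $|\bZ|$. For every $\bZ\in\cV_n$, the closest minimum cut belongs to $\cV_n$, is admissible, and dominates $\bZ$ for Gaussian errors.
\end{Theorem}

\subsection{The optimal adjustment set}

Define the \emph{Gaussian regret} of $\bZ\in\cV_n$ as the supremum of $\MSE_n(\bZ)_i/\MSE_n(\bZ')_i$ over all $i$, all $\bZ'\in\cV_n$ and all Gaussian models. Let $m$ be the smallest size of a member of $\cV_n$.

\begin{Theorem}\label{thm:O}
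Suppose that $\bO\in\cV_n$, and let $d=k+|\bO|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a universal constant $C$ with the following property. If each standardized error $\epsilon_v/\sqrt{\var(\epsilon_v)}$ has a density bounded by $b$, and $n\ge\max(16d,48)$, then
\[
\MSE_n(\bO)_i\le\Big(1+C\,b^4\,\frac dn\Big)\MSE_n(\bZ)_i
\qquad\text{for all }\bZ\in\cV_n\text{ and all }i.
\]
\item The Gaussian regret of $\bO$ equals
\[
1+\frac{|\bO|-m}{n-d-1},
\]
and that of every other member of $\cV_n$ is strictly larger. In particular, an optimal set for Gaussian errors exists if and only if $|\bO|=m$.
\item Let $\bZ\in\cV_n$. If $\bO\subseteq\bZ$, then $\bO$ dominates $\bZ$ for arbitrary errors. Otherwise $\MSE_n(\bO)_i/\MSE_n(\bZ)_i$ is unbounded over causal linear models for some $i$.
\end{enumerate}
\end{Theorem}

If $m=0$ and $|\bO|\ge k$, the regret in (ii) is at least $1+d/(2n)$. So the order $d/n$ in (i) cannot be improved. By (iii), the bound on the densities cannot be dropped.

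\begin{Remark}\label{rem:general}
Statement (i) also holds in the graphical generality of \citet[Theorem 3.13]{HPM}. That is, $\cG$ may be a maximally oriented partially directed acyclic graph, and the outcome may be a set $\bY$ of possible descendants of $\bX$. The inequality then applies to each entry of the matrix of total effects.
\end{Remark}

The set $\bO$ may be partly unmeasured, or too large for the sample. Our last result covers these cases too. Let $\bZ^*$ be the closest minimum cut for any member of $\cV_n$ of size $m$, and let $\bU_n$ be the union of all members of $\cV_n$.

\begin{Theorem}\label{thm:exist}
For Gaussian and for arbitrary errors, no set other than $\bZ^*$ can be optimal. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bZ^*$ is optimal for Gaussian errors if and only if $Y\perp_{\cH}\bU_n\setminus\bZ^*\mid\bZ^*$.
\item If $|\cV_n|>1$, then $\bZ^*$ is optimal for arbitrary errors if and only if it is contained in every member of $\cV_n$ and meets every directed path from $\an(\bU_n)$ to $Y$.
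\item In both cases, the existence of an optimal set can be decided in polynomial time.
\end{enumerate}
\end{Theorem}

For a single treatment, $\bZ^*$ is the optimal minimum set of \citet{SSR}. Statement (iii) contrasts with the coNP-completeness of the asymptotic problem studied by \citet{Kim}.

\begin{Example}
In the graph of Example \ref{ex:one} we have $\bZ^*=\{B\}$. For $n=4$ this set is optimal for Gaussian errors. For $n\ge5$ we have $P\in\bU_n$, no optimal set exists, and $\bO$ has Gaussian regret $(n-3)/(n-4)$. If $P$ is unmeasured, then $\{B\}$ is optimal for Gaussian errors at every $n\ge4$. It is not optimal for arbitrary errors, because $\{A\}$ is also valid.
\end{Example}

\section{Discussion}

The set $\bO$ is exactly optimal in finite samples only in special graphs. Under a bound on the error densities, however, it is nearly optimal once $n$ is large compared with $d$, however many covariates the graph contains. Our proof gives $C=2^{47}$, which we have not tried to reduce. For non-Gaussian errors we have no corresponding bound when $n<\max(16d,48)$. We also compare only valid sets, whereas a biased estimator can have a smaller mean squared error in a particular model \citep{Rutsch}.

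One might expect every admissible set to be the unique best set in some Gaussian model. This is false. Take $Y\leftarrow P_1\leftarrow W\to P_2\to Y$ and $X\to Y$, with all nodes measured. By Theorem \ref{thm:prune}, $\{W\}$ is admissible. Write $P_j=c_jW+\epsilon_j$ and $Y=\tau X+a_1P_1+a_2P_2+\epsilon_y$, where without loss of generality $|a_2c_2|\le|a_1c_1|$. Choose $t\in[-1,1]$ with $a_2c_2=ta_1c_1$. Then
\[
Y-\tau X-(1+t)a_1P_1=a_2\epsilon_2-ta_1\epsilon_1+\epsilon_y
\]
has variance at most $\sigma_{yy.xw}$, so $\{P_1\}$ is at least as good as $\{W\}$. Thus a set can be excluded by several competitors jointly, although none of them dominates it. We leave open the characterization of such sets.

\newpage
\appendix
\section*{Supplement}

\section{Existing results and preparatory lemmas}

\subsection{Existing results}

Besides the criterion for validity stated in Section 2, we use the following facts.
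\begin{enumerate}[label=(F\arabic*)]
\item For disjoint sets, $\bT\perp_{\cH}\bB\mid\bS$ if and only if $\bS$ separates $\bT$ from $\bB$ in $\cM(\bT\cup\bB\cup\bS)$ \citep{Lau}. So $\bZ\subseteq\bR$ is valid if and only if it separates $\bX$ from $Y$ in $\cM_{\bZ}$.
\item If a valid set exists, then no node of $\bX$ is a descendant of $\cn$ in $\cG$ \citep[Corollary 27]{Per}. So $\cn$, which contains $Y$, has no descendants in $\bX\cup\bR$.
\item If a valid set exists, then $\bO$ is valid and minimizes $\sigma_{yy.\mathbf{xz}}/\sigma_{x_ix_i.\mathbf{x}_{-i}\mathbf{z}}$ over valid sets $\bZ$, for every $i$ and every model \citep[Theorem 3.13]{HPM}.
\item If independent random variables $\xi_j$ have densities bounded by $b$ and $\sum_ja_j^2=1$, then $\sum_ja_j\xi_j$ has a density bounded by $\sqrt2\,b$ \citep[Theorem 1.2]{RV}.
\end{enumerate}

\subsection{Reduction to the proper back-door graph}

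Given a model on $\cG$, set the coefficients of the edges from $\bX$ into $\cn$ to zero and keep everything else. By (F2), this leaves $\bX$ and $\bR$ unchanged. Expand $Y$ as a sum over directed paths from the errors. Splitting each path that meets $\bX$ at its last node in $\bX$ shows that these paths contribute $\sum_i\tau_iX_i$. The remaining paths are exactly the directed paths to $Y$ in $\cH$. So $Y$ is replaced by $Y-\sum_i\tau_iX_i$, and every estimation error $\hat\tau_i^{\mathbf z}-\tau_i$ is unchanged. Conversely, every model on $\cH$ is a model on $\cG$. \emph{We therefore consider only models on $\cH$, in which $\tau=0$.}

\subsection{Three lemmas on moral graphs}

\begin{Lemma}\label{lem:comp}
Let $\bT\subseteq\bB$, and let $\bS$ be disjoint from $\bT$ and separate $\bT$ from $\bB\setminus\bT$ in $\cM(\bB)$. Let $\bC$ be the set of nodes reachable from $\bT$ in $\cM(\bB)-\bS$. If the family of $W\in\an(\bB)$ meets $\bC$, then this family lies in $\bC\cup\bS$, and $W$ has a directed path to $\bT\cup\bS$ within $\bC\cup\bS$. In particular, a path in $\cM(\bB)$ that starts in $\bT$ and meets $\bS$ at most in its last node is a path in $\cM(\bT\cup\bS)$.
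\end{Lemma}

\begin{proof}
The first claim holds because a family is a clique. Follow a directed path from $W$ to $\bB$, stopping if it reaches $\bS$. The successor of a node in $\bC$ is in $\bC\cup\bS$. So the path stays in $\bC\cup\bS$ and ends in $\bS$ or in $\bC\cap\bB=\bT$. For the last claim, each edge of the given path has an endpoint in $\bC$. It therefore lies in the family of an ancestor of $\bT\cup\bS$.
\end{proof}

Each variable $V$ is a linear form in the errors. For a node set $\bK$, write $V=V^{\bK}+V^{-\bK}$, where $V^{\bK}$ collects the terms with errors of nodes in $\bK$.

\begin{Lemma}\label{lem:split}
Let $\bA=\an(\bA)$ and $\bT,\bB\subseteq\bA$. Let $\bS$ be disjoint from $\bT$ and separate $\bT$ from $\bB$ in $\cM(\bA)$. Then there is a set $\bK$ such that $T^{-\bK}$ and $B^{\bK}$ are linear combinations of $\bS$ for all $T\in\bT$ and $B\in\bB$.
\end{Lemma}

\begin{proof}
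Let $\bC$ be the set of nodes reachable from $\bT$ in $\cM(\bA)-\bS$. Let $\bK$ consist of the nodes of $\bA$ whose family meets $\bC$. Consider a value $e$ of the error vector for which the solution $v$ of the structural equations vanishes on $\bS$. Let $v'$ equal $v$ on $\bC$ and $0$ on $\bA\setminus\bC$.

The family of a node in $\bK$ lies in $\bC\cup\bS$, so $v'=v$ on it. On the family of a node in $\bA\setminus\bK$ we have $v'=0$. Hence $v'$ solves the equations on $\bA$ when the errors outside $\bK$ are set to zero. That is, $V^{\bK}(e)=v'_V$ for $V\in\bA$. As $\bT\subseteq\bC$ and $\bB\cap\bC=\emptyset$, we obtain $T^{-\bK}(e)=B^{\bK}(e)=0$. A linear form that vanishes on the common kernel of the forms in $\bS$ lies in their span.
\end{proof}

The next lemma provides the counterexamples for Theorem \ref{thm:gauss}. It applies to any DAG. Sufficient conditions for related Gaussian inequalities are given by \citet{Chau}.

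\begin{Lemma}\label{lem:unb}
Let $T\notin\bS\cup\bB$, and suppose that some path from $T$ to $\bB$ in $\cM(\{T\}\cup\bB)$ avoids $\bS$. Then $\sigma_{tt.\mathbf s}/\sigma_{tt.\mathbf b}$ is unbounded over Gaussian models in which all edges with an endpoint outside $\bA=\an(\{T\}\cup\bB)$ have coefficient zero.
\end{Lemma}

\begin{proof}
Let the path be $T=u_0,u_1,\dots,u_\ell\in\bB$, and choose $f_j\in\bA$ whose family contains $u_{j-1}$ and $u_j$. For each $u\in\bA'=\bA\setminus(\{T\}\cup\bB)$ choose a child $c(u)\in\bA$. With $1_u$ denoting the unit vectors of $\mathbb R^{\bA}$ and $0<\delta<1$, put
\[
L_0=\sum_{j=1}^{\ell}1_{f_j}(1_{u_{j-1}}-1_{u_j})^{\top},\qquad
L_1=I-\sum_{u\in\bA'}1_{c(u)}1_u^{\top},\qquad L=L_0+\delta L_1 .
\]
Row $f$ of $L$ is supported on the family of $f$. Its diagonal entry is an integer plus $\delta$, and hence non-zero. View $\bA$ as a random vector and let $e$ be standard normal. After dividing each row by its diagonal entry, $L\bA=e$ is a Gaussian causal linear model on $\bA$. Let all other nodes be independent standard normal variables.

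Summing the rows of $L_0$ gives $(1_T-1_{u_\ell})^\top$, and summing those of $L_1$ gives the indicator of $\{T\}\cup\bB$. So $\sum_fe_f$ equals $(1+\delta)T$ plus a linear combination of $\bB$, and $\sigma_{tt.\mathbf b}\le|\bA|$.

Let $v$ be the indicator of $\{u_0,\dots,u_\ell\}$. Then $L_0v=0$. The residual of $T$ given $\bS$ is $w^\top\bA$, where $w_T=1$ and $w$ is supported on $\{T\}\cup\bS$. As the path avoids $\bS$,
\[
1=w^\top v=(L^{-\top}w)^\top Lv\le\|L^{-\top}w\|\,\|Lv\|
=\sigma_{tt.\mathbf s}^{1/2}\,\delta\,\|L_1v\| .
\]
Thus $\sigma_{tt.\mathbf s}\to\infty$ as $\delta\to0$.
\end{proof}

\section{Proofs of Proposition \ref{prop:mse} and Theorem \ref{thm:gauss}}

Let $r$ be the sample residual vector of $X_i$ given $\bX_{-i}$ and $\bZ$, and let $y$ be the vector of observations of $Y$. Then
\begin{equation}\label{eq:fwl}
\hat\tau_i^{\mathbf z}=r^\top y/\|r\|^2,\qquad \|r\|^2=\RSS(X_i\mid\bX_{-i},\bZ).
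\end{equation}
Suppose that $Y$ is a linear combination of a set $\bW$ plus a centred variable $e$ that is independent of $(\bX,\bZ,\bW)$. Conditioning on the observations of $(\bX,\bZ,\bW)$ gives
\begin{equation}\label{eq:lower}
\MSE_n(\bZ)_i\ge\var(e)\,E\big[1/\RSS(X_i\mid\bX_{-i},\bZ)\big],
\quad\text{with equality if }\bW\subseteq\bZ .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mse}]
Since $\bX\perp_{\cH}Y\mid\bZ$, the residual of $Y$ given $\bZ$ is independent of $(\bX,\bZ)$, and $\sigma_{yy.\mathbf{xz}}=\sigma_{yy.\mathbf z}$. Apply \eqref{eq:lower} with $\bW=\bZ$. The residual sum of squares has law $\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z}\,\chi^2_\nu$ with $\nu=n-k-|\bZ|+1$, and $E[1/\chi^2_\nu]=1/(\nu-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Suppose that (C1) and (C2) hold. In the setting of Lemma \ref{lem:split}, the $\bK$-part of $a^\top\bT-\beta^\top\bB$ equals $a^\top\bT$ minus a linear combination of $\bS$. Its variance is at most that of $a^\top\bT-\beta^\top\bB$. Applying this with $(\bT,\bB,\bS)=(\{Y\},\bZ_1,\bZ_2)$ and with $(\bX,\bZ_2,\bZ_1)$ gives
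\[
\sigma_{yy.\mathbf z_2}\le\sigma_{yy.\mathbf z_1},\qquad
\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z_1}\le\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z_2}.
\]
Both are equalities if all edge coefficients vanish. The first case now follows from Proposition \ref{prop:mse}.

Suppose that (C1) fails. Take a path from $Y$ to $\bZ_1$ in $\cM_{\bZ_1}$ that avoids $\bZ_2$ and meets $\bZ_1$ only in its last node. Apply Lemma \ref{lem:comp} with $\bT=\{Y\}$, $\bS=\bZ_1$ and $\bB=\bX\cup\{Y\}\cup\bZ_1$. By validity, $\bC\cup\bZ_1$ is disjoint from $\bX$. So the path also lies in the graph $\cM(\{Y\}\cup\bZ_1)$ formed from the DAG $\cH-\bX$. By Lemma \ref{lem:unb}, $\sigma_{yy.\mathbf z_2}/\sigma_{yy.\mathbf z_1}$ is unbounded over Gaussian models on $\cH-\bX$. Add the treatments as independent standard normal variables, with zero coefficients on all their edges. Their residual variances are then $1$, so the ratio of mean squared errors is unbounded.

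Suppose that (C2) fails. Take a shortest path from $\bX$ to $\bZ_2$ in $\cM_{\bZ_2}$ that avoids $\bZ_1$, and let $X_i$ be its first node. It avoids $\bX_{-i}$, and by Lemma \ref{lem:comp} it lies in $\cM(\bX\cup\bZ_2)$. Apply Lemma \ref{lem:unb} with $T=X_i$, $\bS=\bX_{-i}\cup\bZ_1$ and $\bB=\bX_{-i}\cup\bZ_2$. It shows that $\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z_1}/\sigma_{x_ix_i.\mathbf x_{-i}\mathbf z_2}$ is unbounded. By (F2), $Y\notin\an(\bX\cup\bZ_2)$, so in these models $Y$ is independent of all other variables. Again the ratio of mean squared errors is unbounded.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

\begin{proof}
Let $\mathbf D$ be the set of nodes that have a directed path to $Y$ containing no node of $\bZ_2$. All parents of $\mathbf D$ lie in $\mathbf D\cup\bZ_2$. So $Y$ is a linear combination of $\bZ_2$ plus a linear combination $e$ of the errors of $\mathbf D$.

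Suppose that (C3) holds, so that $\mathbf D\cap\an(\bZ_1)=\emptyset$. A directed path from $\mathbf D$ to $\bX$ would avoid $\bZ_2$ and thus connect $\bX$ to $Y$ in $\cM_{\bZ_2}-\bZ_2$, contradicting validity. Hence $e$ is independent of $(\bX,\bZ_1)$, and \eqref{eq:lower} holds with equality for both sets. Additional regressors cannot increase a residual sum of squares, so $\bZ_2$ dominates $\bZ_1$.

Now suppose that (C3) fails. We distinguish two cases.

\medskip\noindent\emph{Case 1: there is a node $N\in\bZ_2\setminus\bZ_1$.}
Set all edge coefficients to zero. Let each of $X_1$ and $N$ be a random sign plus an independent uniform variable on $[-\eta,\eta]$, where $0<\eta\le1/2$. Let all other variables be standard normal. By \eqref{eq:lower}, $\MSE_n(\bZ)_1=E[1/\RSS(X_1\mid\bX_{-1},\bZ)]$ for both sets.

For $\bZ_1$, the $q=k-1+|\bZ_1|\le n-3$ regressors span a uniformly distributed subspace that is independent of $X_1$. The residual sum of squares is therefore the sum of squares of $X_1$, which is at least $n/4$, times an independent $\mathrm{Beta}((n-q)/2,q/2)$ variable (equal to $1$ if $q=0$). Hence
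\[
\MSE_n(\bZ_1)_1\le\frac4n\cdot\frac{n-2}{n-q-2}\le4 .
\]
With probability $2^{-n}$, the signs of $X_1$ and $N$ agree in all observations. In that event $\RSS(X_1\mid\bX_{-1},\bZ_2)\le4n\eta^2$. So $\MSE_n(\bZ_2)_1\to\infty$ as $\eta\to0$.

\medskip\noindent\emph{Case 2: $\bZ_2\subsetneq\bZ_1$, and there is a node $U\in\mathbf D\cap\an(\bZ_1)$.}
By Theorem \ref{thm:gauss} we may assume (C1). Take a directed path $p$ from $U$ to $Y$ that avoids $\bZ_2$. By (C1), it avoids $\bZ_1$. Take a directed path $p'$ from $U$ whose only node in $\bZ_1$ is its last node $B$. Replacing $U$ by the last node of $p'$ that lies on $p$, we may assume that the paths share only $U$. Together they join $Y$ to $B$ in $\cM_{\bZ_1}$, so (C1) gives $B\in\bZ_2$. Neither path meets $\bX$, since $\bZ_2$ is valid. Fix $I\in\bZ_1\setminus\bZ_2$. We construct a model in which $I$ serves as an intercept in a misspecified regression.

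Give the edges of $p$ and $p'$ coefficient $1$ and all other edges coefficient $0$. For $0<\eta<1$, let $J$ and $J'$ be independent variables that equal $1$ with probability $1-\eta$ and $-(1-\eta)/\eta$ otherwise. Let $(g_v)$ be further independent standard normal variables. Put $\epsilon_U=J+\eta g_U$ and $\epsilon_I=J'+\eta g_I$. Put $\epsilon_v=\eta g_v$ for the nodes of $p$ and $p'$ other than $U$ and $B$, and $\epsilon_v=g_v$ for all remaining nodes.

The variable $X_1$ is standard normal and independent of all others. Given the others, the vector $r$ in \eqref{eq:fwl} is standard normal on a subspace of dimension $\nu=n-k-|\bZ|+1\ge3$. By rotational symmetry,
\[
\MSE_n(\bZ)_1=\frac{E[\RSS(Y\mid\bX_{-1},\bZ)]}{\nu(\nu-2)}.
\]
Let $\mathcal E$ be the event that $J=J'=1$ in all $n$ observations. Its complement has probability at most $2n\eta$.

The set $\bZ_1$ contains $I$ and $B$. On $\mathcal E$, bound its residual sum of squares by the sum of squares of $Y-I$, which has conditional mean $O(\eta^2)$. Off $\mathcal E$, use $Y-B$ instead, which is independent of $(J,J')$ and has bounded variance. This gives $\MSE_n(\bZ_1)_1\to0$ as $\eta\to0$.

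For $\bZ_2$, condition on $\mathcal E$ and let $\eta\to0$. The observations of $Y$ tend to the vector of ones, and those of $B$ tend to those of $1+g_B$. The other regressors are independent standard normal variables. The limiting design has fewer than $n$ columns and a joint density. Almost surely it has full rank and its span does not contain the vector of ones. By Fatou's lemma, $\liminf_{\eta\to0}\MSE_n(\bZ_2)_1>0$. The ratio is therefore unbounded.
\end{proof}

\section{Proof of Theorem \ref{thm:prune}}

\begin{Lemma}\label{lem:cut}
Let $\bZ\subseteq\bR$ be valid and let $\bW$ be an inclusion-minimal cut for $\bZ$. Then $\bW$ is valid, and (C1) and (C2) hold with $\bZ_1=\bZ$ and $\bZ_2=\bW$. Moreover, a path from $Y$ in $\cM_{\bZ}$ that meets $\bW$ meets every cut for $\bW$.
\end{Lemma}

\begin{proof}
Let $W\in\bW$. By minimality, some path from $Y$ to $\bZ$ in $\cM_{\bZ}$ avoids $\bW\setminus\{W\}$. Its segment up to the first node of $\bZ$ must contain $W$. So $Y$ is joined to $W$ by a path that meets $\bZ$ at most in $W$. In particular, $\cM_{\bW}$ is a subgraph of $\cM_{\bZ}$.

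Every path from $Y$ to $\bX$ in $\cM_{\bZ}$ meets $\bZ$ and hence $\bW$, so $\bW$ is valid. Condition (C1) is the definition of a cut. A path from $\bX$ to some $W\in\bW$ that avoids $\bZ$ could be continued to $Y$ while avoiding $\bZ$. This contradicts the validity of $\bZ$, so (C2) holds.

Finally, $\bW$ separates $Y$ from $\bX\cup\bZ$ in $\cM_{\bZ}$. By Lemma \ref{lem:comp}, the segment of a path from $Y$ up to its first node in $\bW$ lies in $\cM_{\bW}$. It therefore meets every cut for $\bW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prune}]
By Theorem \ref{thm:gauss}, a set that dominates $\bZ$ is a cut for $\bZ$ of size at most $|\bZ|$. Conversely, if such a cut differs from $\bZ$, then so does any inclusion-minimal cut inside it. The latter belongs to $\cV_n$ and dominates $\bZ$, by Lemma \ref{lem:cut} and Theorem \ref{thm:gauss}. This proves the first claim. It also shows that the closest minimum cut $\bW$ belongs to $\cV_n$ and dominates $\bZ$.

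Let $\bW'$ be a cut for $\bW$ with $|\bW'|\le|\bW|$. By the last part of Lemma \ref{lem:cut}, $\bW'$ is a cut for $\bZ$, and thus one of minimum size. By the same part, every node reachable from $Y$ in $\cM_{\bZ}-\bW'$ is reachable in $\cM_{\bZ}-\bW$. By the choice of $\bW$, the two reachable sets coincide. An inclusion-minimal cut consists exactly of the outside neighbours of its reachable set. So $\bW'=\bW$, and $\bW$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:O}}

With only second moments, the mean squared errors need not be uniformly close to their asymptotic approximations. We therefore compare the two regressions on the same sample. Lemma \ref{lem:split} will show that passing from $\bZ$ to $\bO$ costs no more than adding $d$ regressors that are independent of the others.

\begin{Lemma}\label{lem:O}
The outcome $Y$ is a linear combination of $\bO$ plus a centred variable $e$ that is independent of $\bX$ and the non-forbidden nodes. Every valid set $\bZ$ separates $\bX$ from $\bO$ in $\cM_{\emptyset}$.
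\end{Lemma}

\begin{proof}
A parent in $\cH$ of a node of $\cn$ is not in $\bX$. If it is a descendant of $\cn$, then by (F2) it lies on a proper directed path from $\bX$ to $Y$ in $\cG$. So every such parent is in $\cn\cup\bO$. Hence $Y$ is a linear combination of $\bO$ and the errors of $\cn$. These errors enter neither $\bX$ nor any non-forbidden node.

Each node of $\bO$ has a directed path to $Y$ whose other nodes are in $\cn$, and thus not in $\bZ$. A path from $\bX$ to $\bO$ in $\cM_\emptyset-\bZ$ would therefore connect $\bX$ to $Y$ in $\cM_{\bZ}-\bZ$.
\end{proof}

Bounds of the following type are due to \citet{Mou}. We give a short proof of the version we need, using a sample compression argument.

\begin{Lemma}\label{lem:eig}
Let $w_1,\dots,w_h$ be i.i.d.\ in $\mathbb R^q$, with $h\ge\max(4q,24)$. Suppose that $\theta^\top w_1$ has a density bounded by $L$ for every unit vector $\theta$. Then the smallest eigenvalue $\lambda$ of $\sum_jw_jw_j^\top$ satisfies $E[\lambda^{-2}]\le3c^2/h^2$, where $c=2^{19}L^2$.
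\end{Lemma}

\begin{proof}
Almost surely, any $q$ of the vectors are linearly independent. Let $0<t\le1/c$ and $s=\sqrt{2t}$. If $\lambda\le th$, there are a unit vector $\theta$ and a set $S$ of at least $h/2$ indices with $|\theta^\top w_j|\le s$ for $j\in S$. The polytope $\{u:|u^\top w_j|\le1\text{ for }j\in S\}$ is bounded and contains $\theta/s$. So it has a vertex $u$ with $\|u\|\ge1/s$. This vertex is determined by $q$ equations $u^\top w_j=\pm1$, with $j$ in some $S_0\subseteq S$. The unit vector $\hat u=u/\|u\|$ satisfies $|\hat u^\top w_j|\le s$ for the at least $h/4$ indices in $S\setminus S_0$.

There are at most $4^h$ choices of $S$, $S_0$ and the signs. For a fixed choice, $\hat u$ is independent of $(w_j)_{j\notin S_0}$. Since $2Ls\le1$,
\[
P(\lambda\le th)\le4^h(2Ls)^{h/4}=(ct)^{h/8}\le(ct)^3 .
\]
Hence $E[(h/\lambda)^2]\le c^2+\int_c^\infty2x\,(c/x)^3\,dx=3c^2$.
\end{proof}

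\begin{proof}[Proof of Theorem \ref{thm:O}(i)]
By Lemma \ref{lem:O} and \eqref{eq:lower} with $\bW=\bO$, it suffices to show that
\begin{equation}\label{eq:goal}
E\big[1/\RSS(X_i\mid\bX_{-i},\bO)\big]\le
(1+Cb^4d/n)\,E\big[1/\RSS(X_i\mid\bX_{-i},\bZ)\big].
\end{equation}

\noindent\emph{Step 1: reduction to independent regressors.}
By Lemmas \ref{lem:O} and \ref{lem:split}, there is a set $\bK$ such that all entries of $\bX^{-\bK}$ and $\bO^{\bK}$ lie in $\spn(\bZ)$. Let $\bF$ and $\bN$ be bases, orthonormal with respect to covariance, of
\[
\spn(\bX_{-i}^{\bK},\bO^{\bK})\qquad\text{and}\qquad\spn(\bX^{-\bK},\bO^{-\bK}),
\]
respectively. Both $X_i-X_i^{\bK}$ and the entries of $\bF$ lie in $\spn(\bX_{-i},\bZ)$, while $X_i$ does not. So the population residual of $X_i^{\bK}$ given $\bF$ is non-zero. Write it as $\sigma\xi$ with $\var(\xi)=1$.

The vector $(\xi,\bF,\bN)$ has identity covariance and at most $2d$ entries. The vector $\bN$ has at most $d$ entries. It is independent of $(\xi,\bF)$, because the two involve disjoint sets of errors. Put $Q_0=\RSS(\xi\mid\bF)$ and $Q_1=\RSS(\xi\mid\bF,\bN)$. Then
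\[
\RSS(X_i\mid\bX_{-i},\bZ)\le\sigma^2Q_0,\qquad
\RSS(X_i\mid\bX_{-i},\bO)\ge\sigma^2Q_1 .
\]
The first inequality holds because $\bF$ and $X_i-\sigma\xi$ lie in $\spn(\bX_{-i},\bZ)$. The second holds because $\bX_{-i}$, $\bO$ and $X_i-\sigma\xi$ lie in $\spn(\bF,\bN)$. By Jensen's inequality, $E[1/Q_0]\ge1/E[Q_0]\ge1/n$. So \eqref{eq:goal} follows from
\begin{equation}\label{eq:diff}
E[1/Q_1-1/Q_0]\le Cb^4d/n^2 .
\end{equation}

\noindent\emph{Step 2: a bound for each sample.}
Let $\lambda$ be the smallest eigenvalue of the sample Gram matrix of $(\xi,\bF,\bN)$. Let $a\in\mathbb R^n$ be the sample residual of $\xi$ given $\bF$, scaled to unit length. Let $N$ be the data matrix of $\bN$, and $\tilde N$ its sample residual given $\bF$. Then $\tilde N^\top a=N^\top a$. Since $\lambda$ bounds the sum of squares of every unit combination of $(\xi,\bF,\bN)$ from below, we have $\tilde N^\top\tilde N\succeq\lambda I$ and $Q_1\ge\lambda$. Therefore
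\[
\frac1{Q_1}-\frac1{Q_0}=\frac{1}{Q_1}\cdot\frac{Q_0-Q_1}{Q_0}
=\frac{a^\top\tilde N(\tilde N^\top\tilde N)^{-1}\tilde N^\top a}{Q_1}
\le\frac{\|N^\top a\|^2}{\lambda^2}.
\]

\noindent\emph{Step 3: taking expectations.}
Split the observations into two groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. For $j=1,2$, let $N_j$ and $a_j$ be the rows of $N$ and $a$ in group $j$. Let $\lambda_j$ be the smallest eigenvalue of the Gram matrix of that group. As $\lambda\ge\max(\lambda_1,\lambda_2)$,
\[
\frac{\|N^\top a\|^2}{\lambda^2}\le
\frac{2\|N_1^\top a_1\|^2}{\lambda_2^2}+\frac{2\|N_2^\top a_2\|^2}{\lambda_1^2}.
\]
The vector $a$ depends only on the observations of $(\xi,\bF)$, so $N_1$ is independent of $(a,\lambda_2)$. The rows of $N_1$ are independent and centred, with identity covariance. Thus $E[\|N_1^\top a_1\|^2\mid a,\lambda_2]\le d$, and the same holds with the groups exchanged.

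By (F4), every unit combination of $(\xi,\bF,\bN)$ has a density bounded by $\sqrt2\,b$. Each group has at least $\max(8d,24,n/3)$ observations. Lemma \ref{lem:eig} with $c=2^{20}b^2$ now gives
\[
E[1/Q_1-1/Q_0]\le2d\,\big(E[\lambda_1^{-2}]+E[\lambda_2^{-2}]\big)\le108\,c^2d/n^2 .
\]
This proves \eqref{eq:diff} with $C=2^{47}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:O}(ii) and (iii)]
By Proposition \ref{prop:mse} and (F3), the Gaussian regret of $\bO$ is at most $(n-k-m-1)/(n-d-1)$, which is the stated value. The model with zero edge coefficients shows that every $\bZ\in\cV_n$ has regret at least $(n-k-m-1)/(n-k-|\bZ|-1)$. This gives equality for $\bO$ and a strictly larger value for its proper supersets.

If $\bZ$ omits a node of $\bO$, then a directed path from that node through $\cn$ to $Y$ avoids $\bZ$. So (C1) fails for $\bZ_1=\bO$ and $\bZ_2=\bZ$, and $\bZ$ has infinite regret by Theorem \ref{thm:gauss}. A set is optimal exactly when its regret is $1$, which completes (ii).

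The first claim of (iii) follows from Lemma \ref{lem:O} and \eqref{eq:lower}. The second follows from Theorem \ref{thm:all}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:general}]
Pass to the represented DAG that generates the data. Valid sets remain valid, $\bY\subseteq\de(\bX)$, and $\bO$ is unchanged \citep[Lemmas E.6 and E.7]{HPM}. Define $\cn$, $\cH$ and $\cM_{\bZ}$ with $\bY$ in place of $Y$. The criterion for validity and (F2) hold for sets of outcomes. The reduction to $\cH$ and the first claim of Lemma \ref{lem:O} then hold for each outcome, with the same proofs. The second claim holds because each node of $\bO$ has a directed path through $\cn$ to some outcome. The proof of (i) uses nothing else about the outcome.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

\begin{proof}
We first note that if $\bZ$ is valid and $\mathbf I\subseteq\bZ$, then
\begin{equation}\label{eq:restrict}
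\bZ'=\bZ\cap\an(\bX\cup\{Y\}\cup\mathbf I)\quad\text{is valid,}
\end{equation}
because $\cM_{\bZ'}=\cM_{\mathbf I}$ is a subgraph of $\cM_{\bZ}$. By Theorem \ref{thm:prune}, $\bZ^*$ is admissible and has size $m$. So \eqref{eq:restrict} with $\mathbf I=\emptyset$ gives $\bZ^*\subseteq\an(\bX\cup\{Y\})$. An optimal set for either class of errors dominates $\bZ^*$ for Gaussian errors, and hence equals $\bZ^*$.

(i) Suppose that $\bZ^*$ is optimal, and let $\bZ\in\cV_n$. By (C1), $\bZ^*$ separates $Y$ from $\bZ$ in $\cM_{\bZ}$, which contains $\cM(\{Y\}\cup\bZ\cup\bZ^*)$. By (F1), $Y\perp_{\cH}\bZ\setminus\bZ^*\mid\bZ^*$. A set is d-separated from $Y$ exactly when each of its nodes is, so the stated condition follows.

Conversely, assume the condition and let $\bZ\in\cV_n$. Consider a path from $Y$ to $\bZ$ in $\cM_{\bZ}$, stopped at its first node in $\bZ$. By Lemma \ref{lem:comp} it lies in $\cM(\{Y\}\cup\bZ)$, so by (F1) it meets $\bZ^*$. Thus $\bZ^*$ is a cut for $\bZ$. An inclusion-minimal cut inside $\bZ^*$ is valid by Lemma \ref{lem:cut}, and so equals $\bZ^*$ because $|\bZ^*|=m$. By Lemma \ref{lem:cut} and Theorem \ref{thm:gauss}, $\bZ^*$ dominates $\bZ$.

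(ii) By Theorem \ref{thm:all}, $\bZ^*$ is optimal if and only if (C3) holds for $\bZ_2=\bZ^*$ and every other $\bZ_1\in\cV_n$. If all these sets contain $\bZ^*$, their union is $\bU_n$. This gives the stated condition.

(iii) By \eqref{eq:restrict}, a smallest valid subset of any $\bR'\subseteq\bR$ is a smallest subset of $\bR'$ that separates $\bX$ from $Y$ in $\cM_\emptyset$. A maximum flow computation finds such a set or shows that none exists. Taking $\bR'=\bR$ and then pruning gives $\bZ^*$. Taking $\bR'=\bR\setminus\{N\}$ decides whether a node $N$ lies in every member of $\cV_n$.

Similarly, by \eqref{eq:restrict} with $\mathbf I=\{N\}$, a smallest valid subset of $\bR$ containing $N\in\bR$ consists of $N$ and a smallest subset of $\bR$ that separates $\bX$ from $Y$ in $\cM_{\{N\}}-N$. This decides whether $N\in\bU_n$. We thus obtain the union and the intersection of the members of $\cV_n$, which coincide exactly when $|\cV_n|=1$. The remaining conditions in (i) and (ii) are reachability tests.
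\end{proof}

\end{document}
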